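\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE The maximum degree of the $K_4$-free process:\\[2mm] a short proof}

\vspace{6mm}
\small
\begin{minipage}{0.8\linewidth}
\textsc{Abstract.}
The $K_4$-free process builds a random maximal $K_4$-free graph on $n$ vertices
by adding random admissible edges for as long as it can. Warnke, and
independently Wolfovitz, proved that with high probability this graph has
maximum degree $O(n^{3/5}\sqrt[5]{\log n})$. We give a short, self-contained
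proof. After revealing which pairs are offered early in the process, but not
their order, we compare suitably separated pairs with exactly independent ones.
A planting argument then finds many separated triangles in every large vertex
set. We use no earlier analysis of the process and no concentration inequality
other than Chernoff's. The same proof gives the matching lower bound of Bohman
and Keevash on the minimum degree.
\end{minipage}
\end{center}
\normalsize

\section{Introduction}
Starting from $n$ isolated vertices, the \emph{$K_4$-free process} repeatedly
joins two non-adjacent vertices, selected uniformly among the pairs whose
addition creates no $K_4$. It stops at a maximal $K_4$-free graph, and we ask
how large the degrees of this graph are. We write \emph{whp} for `with
probability tending to one as $n\to\infty$'.

Forbidding another fixed graph $H$ gives the $H$-free process, whose study goes
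back to Erd\H{o}s, Suen and Winkler~\cite{ESW}. For $H=K_4$, Bollob\'as and
Riordan~\cite{BR} and Osthus and Taraz~\cite{OT} bounded the maximum degree by
$O(n^{3/5}\log n)$ and $O(n^{3/5}\sqrt{\log n})$, respectively.
Bohman~\cite{Bohman} showed that whp there are $\Omega(n^{8/5}\sqrt[5]{\log n})$
edges. Bohman and Keevash~\cite{BK} proved the corresponding lower bound on the
minimum degree for every strictly $2$-balanced $H$, and conjectured that the
maximum degree has the same order. The case $H=K_4$ was settled by
Warnke~\cite{Warnke}, and it also follows from independent work of
Wolfovitz~\cite{Wolfovitz}. A recent preprint of He~\cite{He} treats all
strictly $2$-balanced $H$.

These upper bound proofs are long. Warnke starts from the analysis
in~\cite{BK}, extends the differential equation method, and tracks three kinds
of partial triangles in every large set with the help of a deletion lemma.
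Wolfovitz combines a semi-random iteration with a branching process and controls
many auxiliary subgraph counts. He also starts from~\cite{BK}, and then bounds
embedding counts after edge deletions and second moments of one-step changes.
Our aim is to show that for $K_4$ none of this is needed.

\subsection{Main result}
We prove the main theorem of~\cite{Warnke}, together with the lower bound
from~\cite{BK}.
\begin{theorem}\label{thm:main}
With high probability, every vertex in the final graph of the $K_4$-free process
has degree at most $10^6\,n^{3/5}\sqrt[5]{\log n}$ and at least
$\frac1{10}\,n^{3/5}\sqrt[5]{\log n}$.
\end{theorem}
In particular, whp the process stops after $\Theta(n^{8/5}\sqrt[5]{\log n})$
steps. The constants are not optimized. As in~\cite{Warnke,Wolfovitz}, we obtain
the upper bound by showing that every vertex set of that size contains a
triangle, which a neighbourhood in a $K_4$-free graph cannot do.

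\subsection{Techniques}
To take a union bound over vertex sets, we need a given set to be triangle-free
with exponentially small probability. The obstacle is that one new edge may
destroy many potential triangles at once. We avoid it by choosing the potential
triangles in advance. We first reveal a binomial random graph $\Gamma$, whose
edges are the pairs offered first to the process. Edges of $\Gamma$ are called
\emph{separated} if, roughly, no edge shares a $K_4$ with two of them. The proof
then has two parts.
\begin{enumerate}
\item Each step of the process affects at most one edge of a separated set. As
long as edges are being ruled out at the predicted rate, we can therefore
sandwich the set between two systems of independent edges. Applying this to the
copies of $K_4$ through a fixed edge verifies the predicted rate itself.
\item Every large vertex set contains many separated triangles of $\Gamma$, once
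a few unused edges are discarded. Indeed, if there were few, we could plant
further ones in very many ways, and the planted ones would be easy to identify.
\end{enumerate}

Several ingredients come from earlier work. Revealing a sparse random superset
of the next edges and exploiting its tree-like structure is a feature of
Wolfovitz's proof~\cite{Wolfovitz}, which builds on Spencer's branching
argument~\cite{Spencer}. Our function $x(t)$ is a rescaling of his trajectory.
The process on $\Gamma$ is an instance of the greedy algorithm studied by
Bennett and Bohman~\cite{BB}, and a sparse host with few short cycles also
appears in recent work on removal processes~\cite{Keevash,OpenAI}. The special
treatment of vertices with many neighbours in a set follows
Bohman~\cite{Bohman} and Warnke~\cite{Warnke}, and the union bound over
`configurations' is Warnke's. Our coupling is a form of Poisson
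thinning~\cite{LS}, and the planting step is a switching argument. What appears
to be new is the use of separated sets to replace all tracking inside vertex
sets by independence, together with the planting proof that such sets exist.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up the process on $\Gamma$.
Section~\ref{sec:degree} states the two parts above precisely and deduces
Theorem~\ref{thm:main}. The properties of $\Gamma$ that we need are checked in
Section~\ref{sec:density}. The first part is proved in
Sections~\ref{sec:coupling} and~\ref{sec:trajectory}, and the second in
Section~\ref{sec:triangles}.

\section{The $K_4$-free process: preliminaries and notation}\label{sec:prelim}

\subsection{Terminology and notation}
We identify graphs with their edge sets, and a \emph{copy} always means a copy
of $K_4$. Throughout, $n$ is sufficiently large and logarithms are natural. We
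write $a=b\pm c$ for $|a-b|\le c$, and $a=e^{\pm c}b$ for
$e^{-c}b\le a\le e^cb$. A statement about symbols such as $A^{\pm}$ is made for
both signs. Chernoff's inequality~\cite[Theorem~2.1]{JLR} is used in the
following form: if $Z$ is binomial with $\EE Z\le M$, and $0<a\le M$, then
\begin{equation}\label{eq:chernoff}
\PP\big[|Z-\EE Z|\ge a\big]\le 2e^{-a^2/(3M)}.
\end{equation}

For an edge $f$ of a graph $\Gamma'$, let $B_f$ consist of $f$ and all edges of
the copies in $\Gamma'$ that contain $f$. A set $S\subseteq\Gamma'$ is
\emph{separated in $\Gamma'$} if the sets $B_f$, $f\in S$, are pairwise
disjoint. A collection of triangles is \emph{separated in $\Gamma'$} if they are
edge-disjoint and their edges form a separated set.

\subsection{Parameters, functions and constants}
Set
\[
\eps:=10^{-3},\qquad \alpha:=\eps/100,\qquad \rho:=n^{-2/5+\eps},\qquad
D:=n^2\rho^5/2=n^{5\eps}/2 .
\]
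Let $x(t)$ solve $x'=e^{-Dx^5}$ with $x(0)=0$, and put
\[
q:=e^{-Dx^5},\qquad \lambda:=5Dx^4q,\qquad \theta(t):=n^{2\eps/3}\,t\,q(t)^{-10}.
\]
Since $x'=q$ and $q'=-\lambda q$, we have
\begin{equation}\label{eq:xq}
q(t)=\exp\Big(-\int_0^t\lambda(s)\,ds\Big),\qquad x(t)=\int_0^tq(s)\,ds .
\end{equation}
The function $x$ increases to infinity, so we may define $T$ by
$Dx(T)^5=\alpha\log n$. Finally, set
\[
\xi:=x(T)=n^{-\eps}\sqrt[5]{2\alpha\log n},\qquad d:=n\rho\xi,\qquad
u:=\lceil 10^6d\rceil,\qquad k:=\lfloor u^3\rho^3/200\rfloor .
\]
Thus $d=\frac{\sqrt[5]2}{10}\,n^{3/5}\sqrt[5]{\log n}$, $u=n^{0.6+o(1)}$ and
$k=n^{0.603+o(1)}$.

On $[0,T]$ we have $q\ge n^{-\alpha}$, so $T\le n^{\alpha}\xi\le1$ and
$\theta\le n^{2\eps/3+11\alpha}\xi$. Also $\lambda\le5D\xi^4$ and
$\theta'=n^{2\eps/3}q^{-10}+10\lambda\theta$. Hence, uniformly on $[0,T]$,
\begin{equation}\label{eq:estimates}
\lambda\le n^{\eps}\log n,\qquad \theta=o(1),\qquad
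n^{2\eps/3}+10\lambda\theta\le\theta'\le n^{\eps}\log n .
\end{equation}

\subsection{The host graph}
The $K_4$-free process can be generated by scanning all pairs in a uniformly
random order and \emph{accepting} each one unless it completes a copy. We
construct the order as follows. Take a binomial random graph
$\Gamma=G_{n,\rho}$, give its edges independent exponential times of mean one,
and scan them at these times. Afterwards scan the remaining pairs in a uniformly
random order. By symmetry the resulting order is uniform.

Let $G(t)\subseteq\Gamma$ be the graph accepted up to and including time $t$. It
is a subgraph of the final graph. An edge $f\in\Gamma\setminus G(t)$ is
\emph{open} at time $t$ if $G(t)+f$ is $K_4$-free, and \emph{closed} otherwise.
Write $O(t)$ for the set of open edges. An open edge has not yet been scanned.
So, given $\Gamma$, the process $G(t)$ is the Markov chain in which
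\emph{every open edge is accepted at rate one}.

For $f\in O(t)$, let $C_f(t)$ be the set of open edges $e\ne f$ whose acceptance
would close $f$. Equivalently, $e$ and $f$ lie in a copy whose other four edges
belong to $G(t)$. We expect an edge of $\Gamma$ to be accepted by time $t$ with
probability about $x(t)$ and to be open with probability about $q(t)$. As it
lies in about $D$ copies, we expect $|C_f(t)|\approx\lambda(t)$.

A \emph{short cycle} in $\Gamma$ consists of distinct copies $K^1,\dots,K^\ell$
and distinct edges $e_1,\dots,e_\ell$, where $2\le\ell\le4$ and
$e_i,e_{i+1}\in K^i$ for all $i$, with $e_{\ell+1}:=e_1$. A copy is
\emph{exceptional} if it belongs to a short cycle. We call $\Gamma$
\emph{typical} if it has the following properties.
\begin{enumerate}
\item[(P1)] All degrees are $(1\pm n^{-\eps})n\rho$. Any two vertices have at
most $2n\rho^2$ common neighbours, and these span $(1\pm n^{-\eps})D$ edges.
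\item[(P2)] For all vertex sets $W$ and $X$ with $|W|=\lceil n^{1/3}\rceil$ and
$|X|=2u$, at most $100u$ edges have one end in $W$ and the other in $X$.
\item[(P3)] Every edge lies in at most $10^6$ exceptional copies.
\end{enumerate}
\begin{lemma}\label{lem:typical}
With high probability $\Gamma$ is typical.
\end{lemma}
We prove this in Section~\ref{sec:density}.

\section{Bounding the maximum degree in the $K_4$-free process}\label{sec:degree}
Theorem~\ref{thm:main} follows from two statements. The first concerns the
process on a fixed host graph. It says that separated triangles are about as
hard to avoid as independent ones.
\begin{theorem}\label{thm:process}
Condition on a typical $\Gamma$. There is an event $\cE$ of probability
$1-o(1)$, uniformly in $\Gamma$, with the following properties.
\begin{enumerate}
\item[(a)] On $\cE$, all degrees in $G(T)$ are $(1+o(1))d$.
\item[(b)] Fix $F\subseteq\Gamma$ and $k$ triangles that are separated in
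$\Gamma-F$. The probability that $\cE$ holds, $G(T)\cap F=\emptyset$, and $G(T)$
contains none of these triangles is at most $e^{-k\xi^3/8}$.
\end{enumerate}
\end{theorem}
The second statement concerns only the binomial random graph. The discarded set
$F$ is needed because $X$ may lie inside a single neighbourhood of $\Gamma$.
\begin{theorem}\label{thm:host}
With high probability $\Gamma$ has the following property. For every subgraph
$G\subseteq\Gamma$ of maximum degree at most $2d$ and every set $X$ of $2u$
vertices, there is a set $F\subseteq\Gamma\setminus G$ with $|F|\le100u$ such
that $\Gamma[X]$ contains $k$ triangles that are separated in $\Gamma-F$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on a typical $\Gamma$ with the property in Theorem~\ref{thm:host}. The
lower bound follows from Theorem~\ref{thm:process}(a).

There are at most $n^{202u}$ pairs $(X,F)$ with $|X|=2u$, $F\subseteq\Gamma$ and
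$|F|\le100u$. For each pair, fix $k$ triangles in $\Gamma[X]$ that are separated
in $\Gamma-F$, if they exist. Suppose that $\cE$ holds and that some set $X$ of
$2u$ vertices is triangle-free in $G(T)$. Applying Theorem~\ref{thm:host} with
$G=G(T)$, we see that the event in Theorem~\ref{thm:process}(b) occurs for one
of these pairs. Since $d^2\rho^3\xi^3=2D\xi^5=2\alpha\log n$, we have
\[
\frac{k\xi^3}{8}\ge\frac{u\,(10^6d)^2\rho^3\xi^3}{8\cdot201}
=\frac{2\cdot10^{7}}{1608}\,u\log n\ge203\,u\log n .
\]
By a union bound, this has probability at most $n^{-u}$. So whp every set of
$2u$ vertices contains a triangle of $G(T)$, and hence of the final graph. All
final degrees are then less than $2u\le10^6n^{3/5}\sqrt[5]{\log n}$.
\end{proof}

\section{Basic density arguments}\label{sec:density}
\begin{proof}[Proof of Lemma~\ref{lem:typical}]
\textbf{(P1).} By~\eqref{eq:chernoff}, with probability $1-n^{-\omega(1)}$ a
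given vertex has degree $(1\pm n^{-\eps})n\rho$, and two given vertices have
$(1\pm n^{-2\eps})n\rho^2$ common neighbours. Given such a common neighbourhood,
the number of edges inside it is binomial with mean $(1\pm3n^{-2\eps})D$.
Apply~\eqref{eq:chernoff} once more, with $M=2D$ and $a=n^{-\eps}D/2$, and take
a union bound.

\textbf{(P2).} There are at most $n^{3u}$ choices of $W$ and $X$, and each fails
with probability at most
\[
\binom{2u|W|}{100u}\rho^{100u}\le(|W|\rho)^{100u}\le n^{-6u}.
\]

\textbf{(P3).} For a graph $J$ put $\phi(J):=v(J)-\frac25e(J)$. Consider adding
to $J$ a copy that shares an edge with $J$ but is not contained in it. If the
copy brings two new vertices, then it brings five new edges and $\phi$ is
unchanged. Otherwise it brings one vertex and at least three edges, or no vertex
and at least one edge, so $\phi$ drops by at least $1/5$.

Suppose that $g\in J\subseteq\Gamma$, and that $K^1$ is an exceptional copy with
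$g\in K^1\not\subseteq J$. Take a short cycle $K^1,\dots,K^\ell$, reversing it
if necessary so that $e_2\ne g$. Add $K^1,K^2,\dots$ to $J$ in turn, and stop
after the first copy $K^i$ that brings fewer than two new vertices. We stop at
$K^\ell$ at the latest, since its edges $e_\ell$ and $e_1$ are present by then.

We claim that $K^i$ was not already contained in the graph. For $i=1$ this is
our assumption. For $i>1$, the only old edge of $K^{i-1}$ was $g$ (if $i=2$) or
$e_{i-1}$ (if $i>2$), so $e_i$ contains a vertex brought by $K^{i-1}$. Just
before $K^i$ is added this vertex has degree three, so it lies in no copy other
than $K^{i-1}$. This proves the claim. We have thus decreased $\phi$ by at least
$1/5$, while adding at most $7$ vertices and $20$ edges.

If $g$ lies in more than $10^6$ exceptional copies, we can start from $J=\{g\}$
and do this nine times. Indeed, before each round $J$ has at most $58$ vertices,
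and so contains at most $\binom{58}4<10^6$ copies. We end with $e(J)\le181$ and
$\phi(J)\le\frac85-\frac95=-\frac15$. There are $O(1)$ isomorphism types of such
graphs, and each occurs in $\Gamma$ with probability at most
\[
n^{v(J)}\rho^{e(J)}=n^{\phi(J)+\eps e(J)}\le n^{-0.019}.\qedhere
\]
\end{proof}

\section{Coupling with independent edges}\label{sec:coupling}
In this section and the next, $\Gamma$ is a fixed typical graph. Let $\sigma$ be
the first time $t\in[0,T]$ at which some open edge $f$ satisfies
\begin{equation}\label{eq:violate}
\big||C_f(t)|-\lambda(t)\big|\ge\theta'(t)-1,
\end{equation}
with $\sigma:=\infty$ if there is no such time. The first time is attained,
because $G(t)$ is a right-continuous step function and $\lambda,\theta'$ are
continuous. The next lemma bounds the accepted and the open edges of a separated
set, up to and including time $\sigma$, by sets with independent elements.

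\begin{lemma}\label{lem:coupling}
Let $F\subseteq\Gamma$, and let $S$ be separated in $\Gamma-F$. The process can
be coupled with increasing sets $A^{\pm}(t)\subseteq S$ and decreasing sets
$O^{\pm}(t)\subseteq S$, $0\le t\le T$, so that the following hold.
\begin{enumerate}
\item[(a)] The histories of membership in these four sets are independent and
identically distributed for the different edges $f\in S$, and
\[
\PP[f\in A^{\pm}(t)]=e^{\pm\theta(t)}x(t),\qquad
\PP[f\in O^{\pm}(t)]=e^{\pm\theta(t)}q(t).
\]
\item[(b)] If $t\le\min\{\sigma,T\}$ and $G(t)\cap F=\emptyset$, then
$A^-(t)\subseteq G(t)$ and $O^-(t)\subseteq O(t)$. If in addition $|F|\le1$,
then $G(t)\cap S\subseteq A^+(t)$ and $O(t)\cap S\subseteq O^+(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As long as no edge of $F$ has been accepted, give each open $f\in S$ a
\emph{list}, consisting of $f$ followed by the edges of $C_f(t)\setminus F$ in
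some fixed order. If $e\in C_f(t)\setminus F$, then $e$ and $f$ lie in a copy
contained in $G(t)+e+f\subseteq\Gamma-F$. So the list of $f$ is contained in the
set $B_f$ of the graph $\Gamma-F$, and the lists are pairwise disjoint. Once an
edge of $F$ has been accepted, there are no lists.

Take independent Poisson point processes $\Pi_f$, $f\in S$, of unit intensity on
$[0,\infty)\times(0,n^2]$, and run the process as follows. At a point $(s,y)$ of
$\Pi_f$, accept at time $s$ the $\lceil y\rceil$-th entry of the current list of
$f$, if there is such an entry. Open edges that are on no list are accepted when
their own independent rate-one Poisson clocks ring. As the lists are disjoint,
every open edge is accepted at rate exactly one, so this process has the right
law.

Let $\ell_f(s)$ be the length of the list of $f$ just before time $s$. Until an
edge of $F$ is accepted, the fate of $f$ follows a simple rule:
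\begin{quote}
$f$ stays open until the first point $(s,y)\in\Pi_f$ with $y\le\ell_f(s)$. It is
then accepted if $y\le1$, and closed otherwise.
\end{quote}
For $s\le\min\{\sigma,T\}$, whenever $\ell_f(s)$ is defined, the definition of
$\sigma$ and continuity give
\[
\ell_f(s)\le\overline h(s):=\lambda(s)+\theta'(s),\qquad\text{and}\qquad
\ell_f(s)\ge\underline h(s):=\max\{1,\lambda(s)-\theta'(s)\}\quad\text{if }|F|\le1 .
\]
Let $A^-(t)$ and $O^-(t)$ be the sets of $f\in S$ that are accepted and open at
time $t$ when the rule is applied with $\overline h$ in place of $\ell_f$.
Define $A^+(t)$ and $O^+(t)$ in the same way using $\underline h$. Raising the
threshold in the rule can only shrink both sets, which proves~(b).

The history of $f$ in these sets depends only on $\Pi_f$. For
$h\in\{\underline h,\overline h\}$ we have $1\le h\le n^2$. Under the rule with
threshold $h$, the edge $f$ is therefore open, respectively accepted, at time
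$t$ with probability
\[
\exp\Big(-\int_0^th\Big),\qquad\text{respectively}\qquad
\int_0^t\exp\Big(-\int_0^sh\Big)\,ds .
\]
Since $|h-\lambda|\le\theta'$ and $\theta$ increases from $\theta(0)=0$,
comparison with~\eqref{eq:xq} proves~(a).
\end{proof}
We shall use a different coupling for each choice of $S$ and $F$. This is
harmless, since our union bounds are over events that concern the process alone.

\section{Trajectory verification}\label{sec:trajectory}

\subsection{The rate at which edges are closed}
\begin{lemma}\label{lem:rate}
We have $\PP[\sigma\le T]=n^{-\omega(1)}$.
\end{lemma}
\begin{proof}
Fix $g\in\Gamma$. It suffices to show that, with probability $1-n^{-\omega(1)}$,
the edge $g$ is not an open edge satisfying~\eqref{eq:violate} at time $\sigma$.
Let $\cK$ be the set of non-exceptional copies containing $g$. By (P1) and (P3)
we have $|\cK|=(1\pm2n^{-\eps})D$. The sets $K-g$, $K\in\cK$, are pairwise
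disjoint, since two copies sharing two edges form a short cycle.

We claim that their union $S$ is separated in $\Gamma-g$. Otherwise there are
distinct edges $f\in K-g$ and $f'\in K'-g$, with $K,K'\in\cK$, that either lie
in one copy in $\Gamma-g$, or lie in two distinct copies in $\Gamma-g$ sharing
an edge other than $f$ and $f'$. If $K=K'$, these one or two copies form a short
cycle with $K$. If $K\ne K'$, they form a short cycle with $K$ and $K'$, which
share $g$. In both cases $K$ would be exceptional, so the claim holds.

Apply Lemma~\ref{lem:coupling} to $S$ with $F=\{g\}$. Divide $[0,T]$ into $n$
equal intervals. For such an interval $I=[a,b]$, consider the pairs $(K,e)$ with
$K\in\cK$ and $e\in K-g$, and let
\begin{align*}
Y_I^+&:=\#\{(K,e):\ e\in O^+(a),\ K-g-e\subseteq A^+(b)\},\\
Y_I^-&:=\#\{(K,e):\ e\in O^-(b),\ K-g-e\subseteq A^-(a)\}.
\end{align*}
If $\sigma\in I$ and $g$ is open at time $\sigma$, then
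Lemma~\ref{lem:coupling}(b) and monotonicity give
\begin{equation}\label{eq:sandwich}
Y_I^-\le|C_g(\sigma)|\le Y_I^++10^6 ,
\end{equation}
because each exceptional copy contributes at most one edge to $C_g(\sigma)$.

By~\eqref{eq:estimates}, the functions $x$, $q$ and $\theta$ vary by at most
$n^{-1/2}$ on $I$. So for all $t\in I$, Lemma~\ref{lem:coupling}(a) yields
\[
\EE Y_I^{\pm}=e^{\pm5\theta(t)}\,5|\cK|\,x(t)^4q(t)+o(1)
=\lambda(t)\pm\big(6\lambda(t)\theta(t)+O(\log n)\big).
\]
Numbering the five edges of each $K-g$ expresses $Y_I^{\pm}$ as a sum of five
binomial variables, each of mean at most $2n^{\eps}\log n$.
By~\eqref{eq:chernoff}, with probability $1-n^{-\omega(1)}$ all of these
variables, for all $I$, are within $n^{0.6\eps}$ of their means. In that case,
if $\sigma\le T$ and $g$ is open at time $\sigma$, then~\eqref{eq:sandwich}
and~\eqref{eq:estimates} give
\[
\big||C_g(\sigma)|-\lambda(\sigma)\big|
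\le6\lambda(\sigma)\theta(\sigma)+O(n^{0.6\eps})<\theta'(\sigma)-1 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:process}}
We begin with the degrees. In $\Gamma$, property (P1) gives
$|B_f|\le1+10D\le6n^{5\eps}$, and $e\in B_f$ if and only if $f\in B_e$. So each
set $B_f$ meets at most $36n^{10\eps}$ others. By greedy colouring, the edges at
any vertex split into at most $n^{11\eps}$ sets that are separated in $\Gamma$.

Apply Lemma~\ref{lem:coupling} to one such set $S$, with $F=\emptyset$. The
variables $|A^{\pm}(T)|$ are binomial with mean
$e^{\pm\theta(T)}\xi|S|\le n^{0.61}$. By~\eqref{eq:chernoff} and
Lemma~\ref{lem:rate}, with probability $1-n^{-\omega(1)}$ we have
$\sigma=\infty$ and
\[
|G(T)\cap S|=\big(1\pm2\theta(T)\big)\xi|S|\pm n^{1/3}.
\]
Let $\cE$ be the event that this holds for all these sets at all vertices.
Summing over the sets at a vertex, and using (P1) and $n^{1/3+11\eps}=o(d)$, we
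obtain~(a).

For~(b), apply Lemma~\ref{lem:coupling} to the $3k$ edges of the given
triangles. If $\cE$ holds and $G(T)\cap F=\emptyset$, then
$A^-(T)\subseteq G(T)$. The set $A^-(T)$ contains each of the $3k$ edges
independently with probability at least $\xi/2$. So it contains none of the
triangles with probability at most $(1-\xi^3/8)^k\le e^{-k\xi^3/8}$. \qed

\section{Separated triangles exist in every subset}\label{sec:triangles}
It remains to prove Theorem~\ref{thm:host}. Put $m:=n^{0.27}$. A
\emph{configuration} $(U,F)$ consists of a set $U$ of $u$ vertices and a set $F$
of at most $100u$ pairs, none of them inside $U$. Given a configuration, let
$\Gamma^\circ$ be obtained from $\Gamma-F$ by deleting all edges inside $U$. A
triple in $U$ is \emph{free} if its three vertices have no common neighbour in
$\Gamma^\circ$. The configuration is \emph{good} if $\Gamma[U]$ has maximum
degree at most $m$ and at least $u^3/10$ triples in $U$ are free.
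Theorem~\ref{thm:host} is immediate from Lemma~\ref{lem:typical} and the two
lemmas below.

\subsection{Finding a good configuration}
\begin{lemma}\label{lem:good}
Let $\Gamma$ be typical, let $G\subseteq\Gamma$ have maximum degree at most
$2d$, and let $|X|=2u$. Then there is a good configuration $(U,F)$ with
$U\subseteq X$ and $F\subseteq\Gamma\setminus G$.
\end{lemma}
\begin{proof}
Let $W$ consist of the $\lceil n^{1/3}\rceil$ vertices with the most
$\Gamma$-neighbours in $X$. By (P2), every vertex outside $W$ has at most
$200u/|W|\le m$ such neighbours. Choose any $U\subseteq X\setminus W$ of size
$u$, and let $F$ consist of the edges of $\Gamma\setminus G$ between $W$ and
$U$. Then $|F|\le100u$, and $\Gamma[U]$ has maximum degree at most $m$.

To specify a triple in $U$ with a common neighbour outside $W$, choose two of
its vertices, then their common neighbour, and then the third vertex. By (P1)
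there are at most $u^2\cdot2n\rho^2\cdot m=o(u^3)$ such triples. For $w\in W$,
let $d_w$ count the edges of $\Gamma^\circ$ from $w$ to $U$. These edges lie in
$G$, so $d_w\le2d$. The number of triples with a common neighbour in $W$ is thus
at most
\[
\sum_{w\in W}d_w^3\le(2d)^2\cdot100u\le10^{-9}u^3 .
\]
Hence at least $u^3/10$ of the $\binom u3$ triples are free.
\end{proof}

\subsection{Planting triangles}
\begin{lemma}\label{lem:plant}
With high probability, for every good configuration $(U,F)$ the graph
$\Gamma[U]$ contains $k$ triangles that are separated in $\Gamma-F$.
\end{lemma}
\begin{proof}
There are at most $n^{201u}$ configurations, and $k=\omega(u\log n)$. So it
suffices to fix $(U,F)$ and show that, with probability at most $5^{-k}$, the
graph $\Gamma$ is typical, $(U,F)$ is good and the required triangles do not
exist. Condition on $\Gamma^\circ$, which is independent of $\Gamma[U]$. We may
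assume that at least $u^3/10$ triples are free. We may also assume that in
$\Gamma^\circ$ any two vertices have at most $2n\rho^2$ common neighbours, which
span at most $2D$ edges.

\textbf{Clashing pairs.} For a pair $f\subseteq U$, let $R_f$ be the set of
edges of $\Gamma^\circ$ that lie with $f$ in a copy in $\Gamma^\circ+f$. Such a
copy has only the two ends of $f$ in $U$, and $|R_f|\le10D$. Conversely, an edge
$vw\in\Gamma^\circ$ with $v\notin U$ belongs to $R_f$ for at most $(2n\rho^2)^2$
pairs $f$. Indeed, if $w\notin U$, then both ends of $f$ are common neighbours
of $v$ and $w$. If $w\in U$, then $w$ is one end of $f$, and the other end is a
common neighbour of $v$ and $z$, for some common neighbour $z$ of $v$ and $w$.

Say that distinct pairs $f,f'\subseteq U$ \emph{clash} if
$R_f\cap R_{f'}\ne\emptyset$. This relation depends only on $\Gamma^\circ$, and
each pair clashes with at most $10D(2n\rho^2)^2\le n^{1/2}$ others.

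\textbf{Packings.} A \emph{packing} in a graph $H$ on $U$ is a set of free
triangles of $H$ such that no member shares an edge with any other triangle of
$H$, and no two edges of distinct members clash. Let $\nu(H)$ be the largest
size of a packing in $H$.

Every packing in $\Gamma[U]$ is separated in $\Gamma-F$. To see this, let $f$ be
an edge of a member $Q$, and consider a copy in $\Gamma-F$ containing $f$. A
third vertex of this copy in $U$ would have to be the third vertex of $Q$. The
fourth vertex could then lie neither in $U$, as $f$ is in only one triangle of
$\Gamma[U]$, nor outside $U$, as $Q$ is free. So the copy meets $U$ only in $f$,
and $B_f=\{f\}\cup R_f$ in $\Gamma-F$. For edges of distinct members these sets
are disjoint by the definition of a packing. For two edges $f,f'$ of $Q$, an
edge in $R_f\cap R_{f'}$ would have an end outside $U$ that is adjacent in
$\Gamma^\circ$ to all of $Q$, which is impossible as $Q$ is free.

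Let $\cB$ be the set of graphs $H$ on $U$ with maximum degree at most $m$ and
$\nu(H)<k$. It remains to show that $\PP[\Gamma[U]\in\cB]\le5^{-k}$.

\textbf{There are many ways to plant.} Take $H\in\cB$ and fix a largest packing
in it. Add triangles $Q_1,\dots,Q_k$ to $H$ one at a time, each on a free triple
such that
\begin{enumerate}
\item[(i)] its vertices have degree at most $2m$ in the current graph;
\item[(ii)] no two of its vertices are adjacent or have a common neighbour in
the current graph;
\item[(iii)] none of its pairs clashes with an edge of the fixed packing or of
an earlier $Q_i$.
\end{enumerate}
By~(i), all degrees stay at most $3m$. At each step, (i) excludes at most
$6k/m=o(u)$ vertices, while (ii) and (iii) exclude at most
$u(3m)^2+6kn^{1/2}=o(u^2)$ pairs. So there are always at least $u^3/20$ choices.
Call the resulting graph $H'$.

\textbf{There are few ways to undo.} By~(ii), each step adds three new edges and
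creates no triangle other than $Q_i$. Together with~(iii), this shows that the
fixed packing and $Q_1,\dots,Q_k$ form a packing in $H'$, so
$\nu(H')\ge\nu(H)+k$. On the other hand, removing the planted triangles from any
packing in $H'$ leaves a packing in $H$. It follows that $\nu(H')=\nu(H)+k<2k$,
and that \emph{every} largest packing in $H'$ contains all of $Q_1,\dots,Q_k$.
A given graph $H'$ therefore arises from at most $(2k)^k$ tuples
$(H,Q_1,\dots,Q_k)$.

Finally, $H'$ has $3k$ more edges than $H$, so
$\PP[\Gamma[U]=H']\ge\rho^{3k}\,\PP[\Gamma[U]=H]$. Summing over all tuples gives
\[
\PP[\Gamma[U]\in\cB]\cdot\Big(\frac{u^3\rho^3}{20}\Big)^k
\le(2k)^k\sum_{H'}\PP[\Gamma[U]=H']\le(2k)^k .
\]
Since $k\le u^3\rho^3/200$, we conclude that $\PP[\Gamma[U]\in\cB]\le5^{-k}$.
\end{proof}

\end{document}
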